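# Greedy with One Spare Set: A Short Proof of the Additive Approximation for Partial Set Cover

Claude

*Autonomous unpublished manuscript*

## Abstract

Kundu, Saha, Saurabh, and Upasana [KSSU26] proved that WEIGHTED PARTIAL SET COVER can be approximated to within one set on set systems of bounded semi-ladder index. Given a target that $k$ sets can reach, their randomized algorithm reaches it with $k+1$ sets in time $2^{O(\Gamma k\log k)}N$. Here $\Gamma$ is the downward intersection complexity and $N$ is the input size. Their proof first builds an approximation scheme for MAXIMUM COVERAGE and then calls it at every step of a second recursion.

We give a short, self-contained proof of the same theorem in which one greedy pass replaces the approximation scheme. A single chain of inequalities shows that $k+1$ greedily chosen sets either match the optimum or spend more than a $1/(k+1)$ fraction of their gain on elements that the optimum covers. The resulting algorithm has no accuracy parameter and does not need to know $\Gamma$.

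## 1 Introduction

In WEIGHTED PARTIAL SET COVER we are given a set system with weighted elements, and we want to cover a prescribed weight with few sets. We work with the following parameterized form.

> **WEIGHTED PARTIAL SET COVER** (parameter: $k$)
>
> **Input:** A set system $(\mathcal U,\mathcal F)$, weights $w:\mathcal U\to\mathbb Q^+$, an integer $k\ge 0$, and a target $W\in\mathbb Q^+$.
>
> **Question:** Are there at most $k$ sets in $\mathcal F$ whose union has weight at least $W$?

**Additive approximation.** Jain et al. [JKP+23] showed that if the incidence graph is $K_{d,d}$-free, then one extra set suffices to meet the target in FPT time. Kundu, Saha, Saurabh, and Upasana [KSSU26] extended this to weighted instances of bounded semi-ladder index. They also showed that it does not extend to bounded VC-dimension unless FPT = W[1].

Their running time depends on the *downward intersection complexity* $\Gamma$, the largest number of sets in a strict chain of intersections of members of $\mathcal F$. It exceeds the semi-ladder index by at most one.

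**Main result.** We reprove the main algorithmic theorem of [KSSU26]. It is stated there for the incidence graph, with sets as red vertices and elements as blue vertices.

**Theorem 1.1** ([KSSU26, Theorem 1.3]). *There is a randomized algorithm that takes an instance of WEIGHTED PARTIAL SET COVER of size $N$, runs in time $2^{O(\Gamma k\log k)}N$, and either reports No or outputs at most $k+1$ sets whose union has weight at least $W$. On a Yes-instance it outputs such sets with probability at least $1-1/e$.*

The proof relies on no outside result. The lower bounds of [KSSU26] are independent of this theorem, and we do not revisit them.

**Technical novelty and comparison with previous work.**

*The earlier proof.* The argument in [KSSU26, Sections 6–7], the only one we are aware of, has two layers. The inner layer is a $(1-\varepsilon)$-approximation scheme for coverage by $k$ sets. It branches between committing to a set and sampling an element, and its analysis carries an exchange argument through a three-case induction. The outer layer calls this scheme with $\varepsilon=1/(2k)$ and tries to close the remaining gap with one more set. If that fails, it samples an element and recurses.

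Our observation is that the outer layer does not need a near-optimal solution. It needs only a noticeable overlap with the optimum, and greedy already provides one (Lemma 4.1). This removes the entire inner layer.

*What is inherited.* The candidate families, their forced coverage, the test with an extra set, and the refinement by a sampled element all come from [KSSU26]. They are also used by Kar, Saha, and Sahu [KSS26] to minimize uncovered weight. Bounding the recursion depth by chains of intersections is due to Guillemot [Gui25], following the semi-ladder algorithm of Fabiański et al. [FPST19].

Choosing one set greedily from each of $k$ families is the locally greedy algorithm of Fisher, Nemhauser, and Wolsey [FNW78]. Badanidiyuru, Kleinberg, and Lee [BKL12, Section 3] used the fact that its output is either nearly optimal or overlaps the optimum. Bhore, Chan, and Manurangsi [BCM26, Section 4] also exploit the overlap between greedy and optimal solutions. Both papers obtain $(1-\varepsilon)$-approximations for a fixed budget. Lemma 4.1 is the same charging argument with one further, unrestricted greedy step, which eliminates the loss in coverage.

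Repeating trials inside the recursion is a standard device, familiar from Karger and Stein [KS96].

**Organization.** Section 2 outlines the idea, and Section 3 fixes notation. Section 4 contains the whole proof of Theorem 1.1. Section 5 recovers the fixed-budget scheme of [KSSU26] as a by-product, and Section 6 concludes.

## 2 Technical Overview

Fix a solution $O_1,\dots,O_k$ with union $O$. For each position $i$ we keep a family of candidates that is meant to contain $O_i$. An element is *forced* if it lies in every candidate for some position. If we learn that an unforced element belongs to $O_i$, we can discard the candidates for position $i$ that miss it. This enlarges their common intersection, so it can happen fewer than $\Gamma$ times per position. It therefore suffices to find an unforced element of $O$ with reasonable probability.

Starting from the forced elements, choose a candidate greedily at each position, and then choose one spare set greedily from all of $\mathcal F$. Let $r$ be the weight of the part of $O$ that remains uncovered. The first $k$ choices gain at least $r$ in total, and the spare set gains at least $r/k$. If the result is lighter than $O$, then less than $r$ of this gain lies outside $O$. Hence more than a $1/(k+1)$ fraction of the gain lies inside $O$, and we can sample from it.

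## 3 Notations and Preliminaries

We write $[k]=\{1,\dots,k\}$ and $w(A)=\sum_{u\in A}w(u)$. The input is given by incidence lists, so $N\ge|\mathcal U|+|\mathcal F|+\sum_{S\in\mathcal F}|S|$. We assume $\mathcal F\neq\emptyset$, since otherwise the answer is No.

To *sample* from a nonempty set $A\subseteq\mathcal U$ is to pick $u\in A$ with probability $w(u)/w(A)$. Arithmetic on weights has unit cost and sampling takes linear time, as is implicit in the running-time analysis of [KSSU26].

For a nonempty subfamily $\mathcal A\subseteq\mathcal F$ and an element $u$, put
$$
\operatorname{core}(\mathcal A)=\bigcap_{S\in\mathcal A}S,
\qquad
\mathcal A[u]=\{S\in\mathcal A: u\in S\}.
$$

**Definition 3.1** (Downward intersection complexity). A set is *realizable* if it is the core of a nonempty subfamily of $\mathcal F$. The number $\Gamma$ is the largest number of sets in a strictly increasing chain of realizable sets.

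Equivalently, a set is realizable if it lies in some member of $\mathcal F$ and equals the intersection of all members containing it. So this is the same $\Gamma$ as in [KSSU26, Section 5].

*Remark.* A *semi-ladder* of order $\ell$ consists of sets $T_1,\dots,T_\ell\in\mathcal F$ and elements $b_1,\dots,b_\ell$ such that $T_j$ contains $b_1,\dots,b_{j-1}$ but not $b_j$. A chain $K_0\subsetneq\dots\subsetneq K_\ell$ of realizable sets yields one: choose $b_j\in K_j\setminus K_{j-1}$, and a member $T_j\supseteq K_{j-1}$ that misses $b_j$. Thus $\Gamma-1$ is at most the semi-ladder index, which is the largest order of a semi-ladder. The proof below works with $\Gamma$ directly.

## 4 Additive Approximation for Weighted Partial Set Cover

### 4.1 Description of Algorithm

Let $k\ge1$. The procedure below records one tuple of $k+1$ sets in each call. The final answer will be the recorded tuple with the heaviest union.

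> **Algorithm 1:** $\textsf{Search}(\mathcal F_1,\dots,\mathcal F_k)$
>
> **Input:** Nonempty subfamilies $\mathcal F_1,\dots,\mathcal F_k$ of $\mathcal F$.
>
> 1. Set $C=\bigcup_{i\in[k]}\operatorname{core}(\mathcal F_i)$, $X_0=C$, and $\mathcal F_{k+1}=\mathcal F$.
> 2. For $i=1,\dots,k+1$, choose $S_i\in\mathcal F_i$ maximizing $w(S_i\setminus X_{i-1})$, and set $X_i=X_{i-1}\cup S_i$.
> 3. Record $(S_1,\dots,S_{k+1})$ and set $X=X_{k+1}$. If $X=C$, return.
> 4. Repeat $2(k+1)$ times, independently:
>    - Sample $u$ from $X\setminus C$.
>    - For each $i\in[k]$ with $\mathcal F_i[u]\ne\emptyset$, call $\textsf{Search}(\mathcal F_1,\dots,\mathcal F_{i-1},\mathcal F_i[u],\mathcal F_{i+1},\dots,\mathcal F_k)$.

Since $\operatorname{core}(\mathcal F_i)\subseteq S_i$ for each $i\in[k]$, the set $X$ is exactly $S_1\cup\dots\cup S_{k+1}$.

### 4.2 Algorithm Analysis

Fix any sets $O_1,\dots,O_k\in\mathcal F$, with repetitions allowed, and let $O$ be their union. A call is *consistent* if $O_i\in\mathcal F_i$ for all $i\in[k]$.

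**Lemma 4.1** (Overlap). *Suppose that a consistent call has $w(X)<w(O)$. Then $X\ne C$, and an element sampled from $X\setminus C$ lies in $O$ with probability greater than $1/(k+1)$.*

*Proof.* Let $g_i=w(S_i\setminus X_{i-1})$. For each $i\in[k]$, the set $O_i$ is available both at greedy step $i$ and at greedy step $k+1$. Since $X_{i-1},X_k\subseteq X$, this gives
$$
g_i\ge w(O_i\setminus X)
\qquad\text{and}\qquad
g_{k+1}\ge w(O_i\setminus X).
$$
Also, $w(X)<w(O)$ is equivalent to $w(X\setminus O)<w(O\setminus X)$. Therefore
$$
w(X\setminus C)
=\sum_{i=1}^{k}\Bigl(g_i+\frac{g_{k+1}}{k}\Bigr)
\ge\frac{k+1}{k}\sum_{i=1}^k w(O_i\setminus X)
\ge\frac{k+1}{k}\,w(O\setminus X)
>\frac{k+1}{k}\,w(X\setminus O).
$$
So $w(X\setminus C)>0$, and the sample misses $O$ with probability at most $w(X\setminus O)/w(X\setminus C)<k/(k+1)$. ∎

**Lemma 4.2** (Progress). *Each recursive call strictly shrinks one family and strictly enlarges its core. The recursion depth is at most $k(\Gamma-1)$.*

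*Proof.* The sampled element $u$ lies in $\operatorname{core}(\mathcal F_i[u])$. It does not lie in $\operatorname{core}(\mathcal F_i)$, because $u\notin C$. This proves the first claim. Along any path of the recursion, the distinct cores at position $i$ form a strict chain of realizable sets. Hence each of the $k$ positions changes at most $\Gamma-1$ times. ∎

**Lemma 4.3** (Success probability). *With probability at least $p=1-1/e$, a consistent call or one of its descendants records a tuple whose union has weight at least $w(O)$.*

*Proof.* We use strong induction on $\sum_{i\in[k]}|\mathcal F_i|$. If $w(X)\ge w(O)$, the call itself succeeds.

Otherwise, consider one repetition of Step 4. By Lemma 4.1, with probability greater than $1/(k+1)$ the sample $u$ lies in some $O_i$. In that event $O_i\in\mathcal F_i[u]$, so the recursive call for this $i$ is made and is consistent. By Lemma 4.2 the induction hypothesis applies to it, so it succeeds with probability at least $p$. The repetitions are independent, so all of them fail with probability at most
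$$
\Bigl(1-\frac{p}{k+1}\Bigr)^{2(k+1)}\le e^{-2p}<\frac1e,
$$
where the last inequality uses $p>1/2$. ∎

**Proof of Theorem 1.1.** If $k\le1$, one scan of the input solves the problem exactly. Let $k\ge2$. Run $\textsf{Search}(\mathcal F,\dots,\mathcal F)$ and take the recorded tuple with the heaviest union. Output it if that weight is at least $W$, and report No otherwise.

Any output consists of at most $k+1$ sets and meets the target. On a Yes-instance, choose $O_1,\dots,O_k$ with $w(O)\ge W$. The initial call is consistent, so by Lemma 4.3 the algorithm outputs a tuple with probability at least $1-1/e$.

**Running time.** A call has at most $2k(k+1)$ children. By Lemma 4.2 there are $O\bigl((2k(k+1))^{k(\Gamma-1)}\bigr)$ calls.

A core is computed in $O(N)$ time by counting how many members of the family contain each element. A greedy choice, a sample, and a family $\mathcal F_i[u]$ also take $O(N)$ time each. So one call costs $O(k^2N)$, excluding its descendants. Since $2k(k+1)\le k^4$, the total time is
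$$
O\bigl(k^2\,(2k(k+1))^{k(\Gamma-1)}N\bigr)=O\bigl(k^{4\Gamma k}N\bigr)=2^{O(\Gamma k\log k)}N. \qquad ∎
$$

The procedure $\textsf{Search}$ reads neither $\Gamma$ nor $W$. With probability at least $1-1/e$, it finds $k+1$ sets that cover at least as much weight as the best $k$ sets.

## 5 Weighted Maximum Coverage

Omitting the spare set gives the approximation scheme on which the earlier proof was built.

**Theorem 5.1** (cf. [KSSU26, Theorem 1.2]). *For $k\ge1$ and $\varepsilon\in(0,1)$, there is a randomized algorithm that runs in time $O((3k/\varepsilon)^{\Gamma k}N)$ and outputs at most $k$ sets. With probability at least $1-1/e$, their union has at least $1-\varepsilon$ times the largest weight that $k$ sets can cover.*

*Proof.* In Algorithm 1, stop the greedy pass after $S_k$, record these $k$ sets, put $X=X_k$, and use $\lceil2/\varepsilon\rceil$ repetitions in Step 4. Start from $(\mathcal F,\dots,\mathcal F)$ and output the best recorded tuple.

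Let $O_1,\dots,O_k$ be optimal. In a consistent call we still have $g_i\ge w(O_i\setminus X)$ for $i\in[k]$. If $w(X)<(1-\varepsilon)w(O)$, then
$$
w(X\setminus C)\ge w(O\setminus X)=w(X\setminus O)+w(O)-w(X)>w(X\setminus O)+\varepsilon\,w(X\setminus C),
$$
because $w(O)-w(X)>\varepsilon w(O)\ge\varepsilon w(X\setminus C)$. Hence $X\neq C$, and a sample lies in $O$ with probability greater than $\varepsilon$.

The induction of Lemma 4.3 now applies with target $(1-\varepsilon)w(O)$, since $(1-\varepsilon p)^{\lceil 2/\varepsilon\rceil}\le e^{-2p}<1/e$. Lemma 4.2 is unchanged. Each call has at most $3k/\varepsilon$ children and costs $O(kN/\varepsilon)$, which gives the stated time. ∎

## 6 Conclusion

The additive guarantee rests on two facts. In every set system, greedy with one spare set either matches the optimum or lets us sample an unforced element of it. When chains of intersections are short, few such elements are needed. The structural assumption enters only through the second fact.

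This proof leaves two questions unanswered.

1. Can the sampling be removed while keeping the running time $2^{O(\Gamma k\log k)}N$?
2. Is the factor $\log k$ in the exponent necessary?
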